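\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Tube domains with no bounded convex realization]{Tube domains with no bounded convex realization: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Zimmer's theorem that, in dimension at least two, the tube over a bounded convex domain with Gromov hyperbolic Hilbert metric has no bounded convex realization. The proof is based on Harnack's inequality in a strip and works for every bounded convex base with $\Cc^1$ boundary.
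\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of the following theorem, where $H_C$ denotes the Hilbert metric of $C$.

\begin{theorem}[{Zimmer~\cite[Theorem 1.1]{Z2020}}]\label{thm:main}
Let $C \subset \Rb^d$, $d \geq 2$, be a bounded convex domain such that $(C,H_C)$ is Gromov hyperbolic. Then no bounded convex domain in $\Cb^d$ is biholomorphic to the tube $\Omega = C+i\Rb^d$.
\end{theorem}

These tubes are convex and Kobayashi hyperbolic. So the theorem answers, in the negative, the question of whether all such domains have bounded convex realizations, see~\cite[Section 5]{PZ2018}.

The only earlier proof that we know of is Zimmer's, which goes through the large scale geometry of the Kobayashi distance. It depends on his characterization of the bounded convex domains for which this distance is Gromov hyperbolic~\cite[Theorem 1.5]{Z2019}, on rescaling theorems of Frankel~\cite{F1991} and Benoist~\cite{B2003}, and on the boundary behavior of holomorphic disks. None of these is needed here, and neither is the Kobayashi distance.

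The hypothesis on $H_C$ is only used to know that $\partial C$ has no corners. This is due to Karlsson--Noskov~\cite{KN2002}, and we include the short argument as Theorem~\ref{thm:KN}. Thus Theorem~\ref{thm:main} is a special case of the next result.

\begin{theorem}\label{thm:smooth}
Let $C \subset \Rb^d$, $d \geq 2$, be a bounded convex domain with $\Cc^1$ boundary. Then no bounded convex domain in $\Cb^d$ is biholomorphic to $\Omega = C+i\Rb^d$.
\end{theorem}

The proof has two steps. First we show that a biholomorphism from $\Omega$ onto a convex domain takes vertical lines into complex lines.

\begin{proposition}\label{prop:lines}
Suppose $\Omega$ is as in Theorem~\ref{thm:smooth} and $F : \Omega \rightarrow D$ is a biholomorphism onto a convex domain $D \subset \Cb^d$. Then
\begin{align*}
F(z+i\Rb v) \subset F(z) + \Cb \cdot F'(z)v
\end{align*}
for all $z \in \Omega$ and $v \in \Rb^d$.
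\end{proposition}

Then we show that such a map is linear fractional.

\begin{proposition}\label{prop:fractional}
Suppose $d \geq 2$ and $G : \Rb^d \rightarrow \Cb^d$ is a continuous injective map such that
\begin{enumerate}
\item $G$ maps every real affine line into a complex affine line,
\item $G(y) = y+o(\norm{y})$ as $y \rightarrow 0$.
\end{enumerate}
Then there is a real linear map $\eta : \Rb^d \rightarrow \Cb$, which omits the value $-1$, such that
\begin{align*}
G(y) = \frac{y}{1+\eta(y)} \quad \text{for all } y \in \Rb^d.
\end{align*}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:smooth} assuming Propositions~\ref{prop:lines} and~\ref{prop:fractional}]
Let $F : \Omega \rightarrow D$ be a biholomorphism onto a convex domain. After translating $C$ and applying a complex affine automorphism to $D$, we may assume that $0 \in C$, $F(0)=0$, and $F'(0)=\mathrm{id}$. By Proposition~\ref{prop:lines}, we can apply Proposition~\ref{prop:fractional} to $G(y) = -iF(iy)$. The resulting map $\eta : \Rb^d \rightarrow \Cb$ is not onto, so it has real rank at most one. Since $d \geq 2$, its kernel contains a line. On this line $F(iy)=iy$, and so $D$ is unbounded.
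\end{proof}

A few more lines give a complete description of the convex realizations of $\Omega$. This is an analogue of the rigidity theorem of Mok--Tsai~\cite{MT1992} for irreducible bounded symmetric domains of higher rank.

\begin{corollary}\label{cor:affine}
If $\Omega$ is as in Theorem~\ref{thm:smooth}, then every biholomorphism from $\Omega$ onto a convex domain in $\Cb^d$ is affine.
\end{corollary}

\begin{remark}
The idea of taking convex combinations of holomorphic disks and applying a Schwarz type lemma is classical. It underlies Suffridge's description of the convex maps of the polydisk~\cite{S1970} and the convexity of Kobayashi balls in convex domains. The closest argument to ours that we know of is in Nikolov--Zwonek~\cite[proof of Theorem 10]{NZ2026}, where two complex geodesics with a common left inverse are averaged to show that the left inverse is constant along certain complex lines. In our setting the two disks are only nearly extremal, and they meet at a point which escapes to infinity. Lemma~\ref{lem:strip} below is a variant of Julia's lemma, and Proposition~\ref{prop:fractional} is an easy variant of the fundamental theorem of projective geometry.
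\end{remark}

Some condition on $\partial C$ is necessary, since the tube over a cube is biholomorphic to the polydisk. Zimmer~\cite{Z2020} conjectures that, among tubes with bounded convex base, only those biholomorphic to the polydisk have a bounded convex realization. Theorem~\ref{thm:smooth} confirms this for all bases with $\Cc^1$ boundary, whether or not they are strictly convex. We do not address the general case.

\section{Preliminaries}

\subsection{The Minkowski functional}\label{sec:minkowski}
A convex domain has $\Cc^1$ boundary exactly when each of its boundary points lies on a unique supporting hyperplane. We only use the condition in this second form.

Suppose $C \subset \Rb^d$ is a bounded convex domain containing $0$. Its \emph{Minkowski functional}
\begin{align*}
\rho(x) = \inf\{ r > 0 : x \in rC\}
\end{align*}
is convex and positively homogeneous, and $C = \{ \rho < 1\}$. The subgradients of $\rho$ at $p \in \partial C$ are the linear functionals $\xi$ for which $\{\xi = 1\}$ supports $C$ at $p$. A finite convex function is differentiable wherever it has a unique subgradient~\cite[Theorem 25.1]{R1970}. So if $\{\xi=1\}$ is the only supporting hyperplane at $p$, then
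\begin{align}\label{eq:tangent}
\rho(p+sv) = 1+o(\abs{s}) \quad \text{as } s \rightarrow 0, \text{ for each } v \in \ker \xi.
\end{align}

\subsection{Self-maps of a strip}
Let $S = \{ \zeta \in \Cb : \abs{\Real \zeta} < 1\}$. The function $\tan(\pi\zeta/4)$ maps $S$ conformally onto the unit disk $\Db$ and sends $is$ to $i\tanh(\pi s/4)$. So Harnack's inequality in $\Db$ says that every positive harmonic function $u$ on $S$ satisfies
\begin{align}\label{eq:harnack}
u(is) \leq e^{\pi\abs{s}/2}\, u(0) \quad \text{for all } s \in \Rb.
\end{align}

\begin{lemma}\label{lem:strip}
Let $w \in S$. Suppose that for each real $t \neq 0$ there are a holomorphic map $g_t : S \rightarrow S$ and a number $s_t \in \Rb$ with
\begin{align*}
g_t(0) = w \quad \text{and} \quad g_t(is_t) = it.
\end{align*}
If $s_t - t \rightarrow 0$ as $\abs{t} \rightarrow \infty$, then $w=0$.
\end{lemma}

\begin{proof}
Let $\sigma = \pm 1$ be the sign of $t$. The function $u = \Real e^{-\sigma \pi i g_t/2}$ is positive and harmonic on $S$, and $u(is_t) = e^{\pi\abs{t}/2}$. So by~\eqref{eq:harnack}
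\begin{align*}
e^{\sigma \pi \Imag(w)/2}\cos\left( \frac{\pi}{2}\Real w \right) = u(0) \geq e^{\pi(\abs{t}-\abs{s_t})/2}.
\end{align*}
Letting $t \rightarrow +\infty$ and $t \rightarrow -\infty$ shows that the left hand side is at least $1$ for both values of $\sigma$. Hence $\Imag w = 0$ and $\Real w = 0$.
\end{proof}

\section{Proof of Proposition~\ref{prop:lines}}

Since $D$ is convex, for each $\theta \in [0,1]$ we can define a holomorphic map $m_\theta : \Omega \times \Omega \rightarrow \Omega$ by
\begin{align*}
m_\theta(z,z') = F^{-1}\big( (1-\theta)F(z) + \theta F(z') \big).
\end{align*}
Notice that $m_\theta(z,z)=z$. In what follows, linear functionals on $\Rb^d$ are extended to $\Cb^d$ by complex linearity.

\begin{lemma}\label{lem:key}
Suppose $\xi : \Rb^d \rightarrow \Rb$ is a non-zero linear functional, $v \in \Rb^d$, and $\xi(v)=0$. Then
\begin{align*}
\xi\big( m_\theta(z,z+iv) \big) = \xi(z)
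\end{align*}
for all $z \in \Omega$ and $\theta \in [0,1]$.
\end{lemma}

\begin{proof}
Pick $a,b \in \partial C$ where $\xi$ attains its minimum and its maximum on $\overline{C}$. After translating $C$ and scaling $\xi$, we may assume that $a=-b$ and $\xi(b)=1$. Then $\xi(\Omega) \subset S$, and $\{ \xi = \pm 1\}$ is the unique supporting hyperplane of $C$ at $\pm b$. Also $0 \in C$. Otherwise there would be a supporting hyperplane at the midpoint $0$ of $[-b,b] \subset \overline{C}$. It would contain $b$ and hence equal $\{\xi=1\}$, which does not contain $0$.

Let $\rho$ be the Minkowski functional of $C$, and for real $t \neq 0$ let
\begin{align*}
\kappa_t = \max\big\{ 1,\ \rho(b-v/t),\ \rho(-b+v/t) \big\}.
\end{align*}
By~\eqref{eq:tangent} we have $\kappa_t = 1+o(1/\abs{t})$. So the numbers $s_t := \kappa_t t$ satisfy $s_t - t \rightarrow 0$ as $\abs{t} \rightarrow \infty$.

Fix $y \in \Rb^d$ and consider the affine maps
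\begin{align*}
\varphi_t(\zeta) = iy + \frac{\zeta}{\kappa_t}\, b \quad \text{and} \quad \psi_t(\zeta) = iy+iv+\frac{\zeta}{\kappa_t}\left( b - \frac{v}{t} \right).
\end{align*}
By the choice of $\kappa_t$, both $\rho(\Real \varphi_t(\zeta))$ and $\rho(\Real \psi_t(\zeta))$ are at most $\abs{\Real \zeta}$. So $\varphi_t$ and $\psi_t$ map $S$ into $\Omega$. Further,
\begin{align*}
\varphi_t(is_t) = iy+itb = \psi_t(is_t).
\end{align*}
Hence
\begin{align*}
g_t(\zeta) := \xi\big( m_\theta(\varphi_t(\zeta),\psi_t(\zeta)) \big) - \xi(iy)
\end{align*}
defines a holomorphic map $S \rightarrow S$ with $g_t(is_t)=it$. Its value at the origin,
\begin{align*}
g_t(0) = \xi\big( m_\theta(iy,iy+iv) \big) - \xi(iy),
\end{align*}
does not depend on $t$, and so it is zero by Lemma~\ref{lem:strip}.

Thus the holomorphic function $z \mapsto \xi(m_\theta(z,z+iv)) - \xi(z)$ vanishes on $i\Rb^d \subset \Omega$. Then all of its derivatives at $0$ vanish, so it is identically zero.
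\end{proof}

Now fix $z \in \Omega$ and $v \in \Rb^d$. The real functionals which vanish at $v$ have common kernel $\Cb v$ in $\Cb^d$. So Lemma~\ref{lem:key} gives
\begin{align*}
m_\theta(z,z+iv) - z \in \Cb v
\end{align*}
for all $\theta \in [0,1]$. Differentiating at $\theta = 0$, we obtain
\begin{align*}
F'(z)^{-1}\big( F(z+iv)-F(z) \big) \in \Cb v.
\end{align*}
Applying this to the real multiples of $v$ proves Proposition~\ref{prop:lines}. \qed

\section{Proof of Proposition~\ref{prop:fractional}}

For $y \neq 0$, the set $G(\Rb y)$ lies in a complex line through $G(0)=0$, and this line contains $\lim_{s \rightarrow 0} G(sy)/s = y$. Since $G$ is injective, $G(y) \neq 0$. So we can write
\begin{align*}
G(y) = \frac{y}{\lambda(y)} \quad \text{with } \lambda(y) \in \Cb \setminus \{0\}.
\end{align*}
Set $\lambda(0)=1$. Then $\lambda$ is continuous on $\Rb^d$, by the continuity of $G$ and hypothesis~(2).

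Suppose $p,q \in \Rb^d$ are linearly independent, $s \in \Rb$, and $y = (1-s)p+sq$. By hypothesis~(1) there is some $\tau \in \Cb$ with $G(y) = (1-\tau)G(p)+\tau G(q)$. The vectors $p,q$ are also independent over $\Cb$, so comparing their coefficients gives
\begin{align*}
(1-\tau)\lambda(y) = (1-s)\lambda(p) \quad \text{and} \quad \tau\lambda(y) = s\lambda(q).
\end{align*}
Adding these equations,
\begin{align*}
\lambda\big( (1-s)p+sq \big) = (1-s)\lambda(p)+s\lambda(q).
\end{align*}
Since $d \geq 2$, independent pairs are dense in $\Rb^d \times \Rb^d$, and so this identity holds for all $p,q$. Hence $\eta := \lambda - 1$ is real linear. It omits $-1$ because $\lambda$ has no zeros. \qed

\section{A result of Karlsson--Noskov}

In this section we show that Theorem~\ref{thm:smooth} implies Theorem~\ref{thm:main}. Recall that if $x,y$ are distinct points of a bounded convex domain $C$, and the line through them meets $\partial C$ at $a,b$ in the order $a,x,y,b$, then
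\begin{align}\label{eq:hilbert}
H_C(x,y) = \frac{1}{2}\log\left( \frac{\norm{y-a}}{\norm{x-a}} \cdot \frac{\norm{x-b}}{\norm{y-b}} \right).
\end{align}
The space $(C,H_C)$ is \emph{Gromov hyperbolic} if there is some $\delta \geq 0$ such that, for any $x_1,\dots,x_4 \in C$, the distances $h_{jk} = H_C(x_j,x_k)$ satisfy
\begin{align}\label{eq:four}
h_{13}+h_{24} \leq \max\{ h_{12}+h_{34},\ h_{23}+h_{41} \} + 2\delta.
\end{align}
For the equivalence with the definition by thin triangles, see~\cite[Chapter III.H, Proposition 1.22]{BH1999}.

\begin{theorem}[{Karlsson--Noskov~\cite[Theorem 4.2]{KN2002}}]\label{thm:KN}
Let $C \subset \Rb^d$, $d \geq 2$, be a bounded convex domain such that $(C,H_C)$ is Gromov hyperbolic. Then each point of $\partial C$ lies on a unique supporting hyperplane.
\end{theorem}

The proof below is the standard blow-up of a corner, compare~\cite[Section 3]{PZ2018}.

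\begin{proof}
Suppose that $0 \in \partial C$ lies on two distinct supporting hyperplanes $E_1,E_2$. Let $P$ be the plane spanned by a point of $C$ and a vector in $E_1 \setminus E_2$. The sets $n(C \cap P)$, $n \geq 1$, increase to an open convex cone $Q \subset P$ which misses the two distinct lines $E_1 \cap P$ and $E_2 \cap P$. So $Q = (0,\infty)^2$ in suitable linear coordinates on $P$.

For $x,y \in Q$, the distances $H_C(x/n,y/n)$ converge to the number $H_Q(x,y)$ defined by~\eqref{eq:hilbert}, where a ratio involving an endpoint at infinity is read as $1$. Hence $H_Q$ also satisfies~\eqref{eq:four}. But for $R > 1$ and
\begin{align*}
x_1 = (1,1), \quad x_2 = (R,1), \quad x_3 = (R,R), \quad x_4 = (1,R),
\end{align*}
we have $H_Q(x_2,x_4) = \log R$, while the other five distances equal $\frac{1}{2}\log R$. Then~\eqref{eq:four} reads $\frac{1}{2}\log R \leq 2\delta$, which is false for large $R$.
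\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Corollary~\ref{cor:affine}}

Let $F : \Omega \rightarrow D$ and $\eta$ be as in the proof of Theorem~\ref{thm:smooth}, and let $L : \Cb^d \rightarrow \Cb$ be the complex linear map with $L(iy)=\eta(y)$ for $y \in \Rb^d$. The identity
\begin{align*}
(1+L(z))F(z) = z
\end{align*}
holds on $i\Rb^d$ and hence on $\Omega$. So it is enough to show that $\eta=0$.

Applying $L$ to the identity gives $(1+L(z))(1-L(F(z)))=1$. Thus the inversion $\zeta \mapsto 1/\zeta$ maps $U := 1+L(\Omega)$ onto the convex set $V := 1-L(D)$. Suppose $\eta \neq 0$. Then $\ell := 1+\eta(\Rb^d)$ is a real line in $U$, and its image is a circle through $0$ with the point $0$ removed. By convexity, $V$ contains the open disk bounded by this circle, so $U$ contains a half-plane. This is impossible, because $U = \ell + L(C)$ and $L(C)$ is bounded. \qed

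\end{document}
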